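# A short proof of the blowup formula for non-commutative smooth surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Bergh proved that Orlov's semi-orthogonal decomposition holds for the blowup of a non-commutative smooth surface in a point of a commutative divisor. We give a short proof, starting from the definitions and under the same hypotheses. It needs no completions and no classification of the objects on the exceptional curve. We then deduce his derived equivalence for non-commutative Del Pezzo surfaces.

## 1. Introduction

We work over an algebraically closed field $k$.

### 1.1. Motivation

Let $X$ be a non-commutative smooth surface containing a commutative Cohen–Macaulay curve $Y$ as a divisor. In [VdB] Van den Bergh constructs the blowup $\alpha:\tilde X\to X$ in a point $p\in Y$. His main theorem [VdB, Thm 8.4.1] says that $D(\tilde X)$ has a semi-orthogonal decomposition into $D(X)$ and $D(k)$, as in the commutative case [Or]. Later work, such as [Ra] and [AOU], takes this theorem as input, and we know of no other proof.

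The original proof is long. It starts from the description in [VV] of the formal neighbourhood of $p$ by a pseudo-compact ring, and develops completion for objects, bimodules and algebras [VdB, §§4–5]. It then determines the category of objects on the exceptional curve, in three separate cases, one of which relies on [SZ].

We prove the full statement (Theorem 5.2.1) without any of this. The curve may be singular or non-reduced, and $p$ is arbitrary. From [VdB] we assume only definitions. In particular we also prove that $\tilde X$ is noetherian and that $\alpha$ is proper.

### 1.2. The method

There are two simplifications.

First, the formal local theory is replaced by one identity. A subobject $M$ of finite colength in a line bundle $V$ needs one more generator than the socle of $V/M$ has summands (Lemma 3.1.1). For ideals in a two-dimensional regular local ring this is classical, and we prove it by restricting to $Y$. It determines the colengths of the powers of the ideal being blown up. The exact sequences we need then follow by counting lengths.

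Second, the classification of objects on the exceptional curve is replaced by two triangles (§5.1). Used alternately, they show that if $N$ is right orthogonal to both components, then $R\alpha_*(N(n))=0$ for all $n\ge0$.

Several ingredients are not new.

* The sequences (3.2) and (3.3), the formula for $L_1\alpha^*$, and the reduction to the curve in §4 come from [VdB, §§6, 8.3], as does a form of (5.1). The second part of Lemma 3.1.1 is a consequence of [VV].
* Lifting properties along a normal element is a standard device [ATV, AZ].
* Computing tensor products on suitable generators, as in Lemma 2.2.1, is close to Rogalski's use of projective effacements [Ro].
* The derived inverse image of a point is also used in commutative proofs of Orlov's theorem.

### 1.3. Non-commutative Del Pezzo surfaces

A second result is also called a main theorem in [VdB], namely Theorem 11.1.3 on blowing up at most eight points in the elliptic quantum plane. We prove it in §6, following the original plan in shortened form. Its application to counting simple objects is not treated here.

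## 2. Preliminaries

### 2.1. Divisors

A *noetherian quasi-scheme* $X$ is a locally noetherian $k$-linear Grothendieck category $\operatorname{Mod}(X)$. In such a category sums of injectives are injective, and $\operatorname{Ext}^i(M,-)$ commutes with sums if $M$ is noetherian. We write $\ell$ for length and $\hom$ for $\dim_k\operatorname{Hom}$. The subscript in $D_f(X)$ means noetherian cohomology.

Let $Y$ be a Cohen–Macaulay curve over $k$ which is a *divisor* in $X$. This provides an autoequivalence $M\mapsto M(Y)$ and natural maps $t:M(-Y)\to M$ which commute with it. The objects killed by $t$ form the category $\operatorname{Mod}(Y)$ of quasi-coherent sheaves on $Y$. For a closed point $q$ we define $\tau q$ by $\mathcal O_q(Y)\cong\mathcal O_{\tau q}$.

We write $M_Y$ for the cokernel of $t$, and call $M$ *$Y$-torsion free* if $t$ is injective. A *vector bundle* is a noetherian $Y$-torsion free object $U$ such that $U_Y$ is locally free of constant rank. A *line bundle* is a vector bundle of rank one. The hypotheses of [VdB, Thm 8.4.1] are the following.

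**Hypothesis (\*).** Every $\mathcal O_q$, $q\in Y$, has finite injective dimension in $\operatorname{Mod}(X)$.

**Hypothesis (\*\*).** The line bundles generate $\operatorname{Mod}(X)$.

By (\*\*), a map between colimit preserving functors on $\operatorname{Mod}(X)$ can be defined by giving it on line bundles. Identities between such maps can be checked there as well.

**Lemma 2.1.1.** *Let $\Theta$ be an autoequivalence of a Grothendieck category, and let $\theta:\Theta\to\mathrm{id}$ satisfy $\theta\Theta=\Theta\theta$. Assume that the objects $M$ with $\theta_M$ injective generate the category. If $E$ is injective, then $\operatorname{Hom}(M,\theta_E)$ is surjective for all such $M$. Hence $\theta_E$ is surjective.*

*Proof.* Given $f:M\to E$, extend $\Theta f$ along $\theta_M$ to $g:M\to\Theta E$. Then $\Theta f=g\theta_M=\theta_{\Theta E}\Theta g=\Theta(\theta_Eg)$, so $f=\theta_Eg$. ∎

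**Lemma 2.1.2.** *Let $M$ be $Y$-torsion free.*

1. *$\operatorname{Ext}^i_X(M,G)=\operatorname{Ext}^i_Y(M_Y,G)$ for $G\in\operatorname{Mod}(Y)$.*
2. *If $M$ is noetherian, the stalks of $M_Y$ have projective dimension $\le1$.*

*Furthermore, every $\mathcal O_q$ has injective dimension $\le2$ in $\operatorname{Mod}(X)$.*

*Proof.* Let $E'$ be injective in $\operatorname{Mod}(Y)$, with injective hull $E$ in $\operatorname{Mod}(X)$. The kernel of $E\to E(Y)$ is an essential extension of $E'$ in $\operatorname{Mod}(Y)$, so it equals $E'$. By Lemma 2.1.1, the sequence $0\to E'\to E\to E(Y)\to0$ is exact and remains so under $\operatorname{Hom}(M,-)$. Thus injective resolutions in $\operatorname{Mod}(Y)$ compute $\operatorname{Ext}_X(M,-)$, which gives 1.

By 1 and (\*), the stalks in 2 have finite projective dimension. The Auslander–Buchsbaum formula bounds it by one.

Finally, injective dimension can be tested on noetherian objects. Each of these is a quotient of a vector bundle, and 1 and 2 apply to the kernel. ∎

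### 2.2. Definition of the blowup

Fix $p\in Y$, and put $P=\mathcal O_p$ and $P'=P(Y)\cong\mathcal O_{\tau p}$.

A *bimodule* $J$ is a left exact endofunctor $\mathcal Hom(J,-)$ of $\operatorname{Mod}(X)$, with the direction of morphisms reversed. Bimodules form an abelian category in which exactness is tested on injectives. Their tensor product is composition. The left adjoint of $\mathcal Hom(J,-)$, if it exists, is written $-\otimes J$. For example $M\otimes o_X(nY)=M(nY)$.

Let $I=m_p(Y)\subset o_X(Y)$ be the twisted ideal of $p$. This means that the kernel of $N(-Y)\to\mathcal Hom(I,N)$ is the sum of all subobjects isomorphic to $P$. Let $I^n$ be the image of $I^{\otimes n}$ in $o_X(nY)$, and let $\mathcal D=\bigoplus_{n\ge0}I^n$.

A graded $\mathcal D$-module is *torsion* if it is a union of right bounded submodules. The *blowup* is defined by
$$\operatorname{Mod}(\tilde X)=\operatorname{Gr}(\mathcal D)/\text{torsion}.$$
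We use this quotient only after showing that $\operatorname{Gr}(\mathcal D)$ is locally noetherian. If $\pi$ is the quotient functor and $\omega$ its right adjoint, then
$$\alpha^*M=\pi(M\otimes\mathcal D),\qquad \alpha_*N=(\omega N)_0,\qquad \mathcal O_L=\alpha^*P'.$$

We now make this concrete. For noetherian $M$, let $MI$ be the smallest subobject of $M(Y)$ whose quotient is a sum of copies of $P'$. The number of copies is $\hom(M,P)$. The functor $M\mapsto MI$ preserves injections and surjections. Put $MI^n=(MI^{n-1})I\subset M(nY)$ for $n>0$, and $MI^n=M(nY)$ for $n\le0$.

**Lemma 2.2.1.** *For $n\ge0$ the functor $-\otimes I^n$ exists, and $U\otimes I^n=UI^n$ for every vector bundle $U$. The derived functors $\operatorname{Tor}_i(-,I^n)$ can be computed from resolutions by sums of vector bundles, and they vanish for $i\ge2$.*

*Proof.* Let $E$ be injective. Then $\mathcal Hom(I^n,E)=E(-nY)/Z$, where $Z$ is the kernel of $E(-nY)\to\mathcal Hom(I^{\otimes n},E)$. This map is a composition of $n$ twists of maps $N(-Y)\to\mathcal Hom(I,N)$. Induction on $n$ therefore shows that $Z$ has a finite filtration by sums of objects $\mathcal O_q$, and that
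$$\operatorname{Hom}(U,Z)=\operatorname{Hom}(U(nY)/UI^n,E).$$
By Lemma 2.1.2, $Z$ has injective dimension $\le2$ and $\operatorname{Ext}^{>0}(U,Z)=0$. Hence $\mathcal Hom(I^n,E)$ has injective dimension $\le1$, and
$$\operatorname{RHom}(U,\mathcal Hom(I^n,E))=\operatorname{Hom}(UI^n,E).$$
By left exactness, the degree zero part of this identity holds for all objects $E$. So the left adjoint is defined on vector bundles. Taking sums and cokernels, it is defined everywhere.

If $U_\bullet$ is a resolution of $M$ by sums of vector bundles and $E$ is injective, we obtain
$$\operatorname{Hom}(H_i(U_\bullet\otimes I^n),E)=\operatorname{Ext}^i(M,\mathcal Hom(I^n,E)).$$
The remaining assertions follow. ∎

Thus $\operatorname{Gr}(\mathcal D)$ is a Grothendieck category. It is generated by the shifts of the modules $V\otimes\mathcal D$, where $V$ runs through any generating set of line bundles.

Writing a noetherian $M$ as a quotient of a vector bundle, we see that $MI^n$ is the image of $M\otimes I^n\to M(nY)$. So we have graded $\mathcal D$-modules
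$$M^\sharp=\bigoplus_{n\in\mathbb Z}MI^n\ \subset\ M^\infty=\bigoplus_{n\in\mathbb Z}M(nY),$$
and $U^\sharp_{\ge0}=U\otimes\mathcal D$ for a vector bundle $U$.

## 3. Some length computations

Below, $V$ is always a line bundle. We put $R=\mathcal O_{Y,p}$, and $\mathfrak m$ denotes the ideal of $p$ in $\mathcal O_Y$ or in $R$.

### 3.1. The powers of $I$

**Lemma 3.1.1.**

1. *If $M\subset V$ has finite colength, then $\hom(M,P)=1+\hom(P',V/M)$.*
2. *The ring $R$ has embedding dimension $\le2$. It is regular if $\tau p\ne p$.*

*Proof.* Put $Q=V/M$. The snake lemma gives an exact sequence
$$0\to\ker(Q(-Y)\to Q)\to M_Y\to V_Y\to Q_Y\to0.\tag{3.1}$$
Since $Y$ is Cohen–Macaulay, $\operatorname{Hom}(P,V_Y)=0$. Hence $\hom(P,M_Y)=\hom(P',Q)$.

By Lemma 2.1.2, and because $M_Y$ is generically of rank one, there is a minimal resolution
$$0\to R^b\to R^{b+1}\to M_{Y,p}\to0.$$
Thus $\hom(M,P)=b+1$. Applying $\operatorname{Hom}_R(k,-)$ and using minimality, we get
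$$\hom(P',Q)=b\cdot\dim\operatorname{Ext}^1_R(k,R).$$
The special case $Q=P'$ shows that $\dim\operatorname{Ext}^1_R(k,R)=1$. This proves 1.

In that special case $b=1$, and the first term of (3.1) is $P$. If $\tau p=p$, then $M_{Y,p}$ maps onto $\mathfrak m$, which is therefore generated by two elements. If $\tau p\neq p$, then $M_{Y,p}\cong k\oplus R$. So $k$ has finite projective dimension and $R$ is regular. ∎

Since $R$ is Cohen–Macaulay of dimension one, it is the local ring of a plane curve singularity. Let $\mu$ be its multiplicity. Then $\operatorname{gr}R$ is $k[x,y]$ modulo a form of degree $\mu$, and **either $\mu=1$ or $\tau p=p$**.

Put $\Delta_n=n(n+1)/2$ for $n\ge0$ and $\Delta_n=0$ for $n<0$. For a coherent sheaf $G$ on $Y$ we have $GI=(\mathfrak mG)(Y)$. Let $n\geq0$. If $\mu=1$, then $V_YI^n$ is an invertible sheaf of colength $n$ in $V_Y(nY)$. If $\tau p=p$, then $V_YI^n=(\mathfrak m^nV_Y)(nY)$. In both cases
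$$\ell\bigl(V_Y(nY)/V_YI^n\bigr)=\Delta_n-\Delta_{n-\mu}.$$

**Proposition 3.1.2.** *Put $V'=V((\mu-1)Y)$. For all $n\in\mathbb Z$ we have $\ell(V(nY)/VI^n)=\Delta_n$, and $t$ restricts to an exact sequence*
$$0\to V'I^{n-\mu}\to VI^n\to V_YI^n\to0.\tag{3.2}$$

*Proof.* Put $Q_n=V(nY)/VI^n$, so that $\ell((Q_n)_Y)=\Delta_n-\Delta_{n-\mu}$. For $n\ge0$ put $a_n=\hom(VI^n,P)$. The definition of $VI^{n+1}$ and Lemma 3.1.1 give
$$0\to P'^{\,a_n}\to Q_{n+1}\to Q_n(Y)\to0,\qquad a_n=1+\hom(P',Q_n).$$
Hence $a_0=1$ and $a_{n+1}\ge a_n+1$. It follows that $\ell(Q_n)\ge\Delta_n$.

Next we claim that $Q_n=(Q_n)_Y$ for $n\le\mu$. This is clear for $n\le1$. Suppose it holds for some $n$ with $1\le n<\mu$. Then $\tau p=p$, and $Q_n$ is a twist of $R/\mathfrak m^n\cong k[x,y]/(x,y)^n$, whose socle has length $n$. So $a_n=n+1$ and $\ell(Q_{n+1})=\Delta_{n+1}=\ell((Q_{n+1})_Y)$. This proves the claim.

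The claim says that $t$ maps $V'I^{n-\mu}$ into $VI^n$ for $n\le\mu$. For larger $n$ this follows by applying $(-)I^{n-\mu}$ to $V'\to VI^\mu$. Defining $Q'_n$ from $V'$, we obtain exact sequences
$$Q'_{n-\mu}\to Q_n\to(Q_n)_Y\to0.$$
By induction on $n$, for all line bundles at once, $\ell(Q_n)\le\Delta_n$. So equality holds, and $Q'_{n-\mu}\to Q_n$ is injective. The snake lemma now gives (3.2). ∎

### 3.2. The exceptional curve

Put $\Lambda=P'\otimes\mathcal D$, so that $\mathcal O_L=\pi\Lambda$. Let $U$ be a vector bundle of rank $r$. By Lemma 2.2.1 and right exactness, $U(Y)I^{n-1}/UI^n=(U(Y)/UI)\otimes I^{n-1}$ for $n\ge1$. So we have an exact sequence of graded modules
$$0\to U^\sharp\to U(Y)^\sharp(-1)\to(U(Y)/UI)\otimes\mathcal D(-1)\to0,\tag{3.3}$$
whose last term is $\Lambda(-1)^r$. For $r=1$, Proposition 3.1.2 now gives $\ell(\Lambda_n)=n+1$ for $n\ge0$. For general $r$, induction on $n$ then gives
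$$\ell(U(nY)/UI^n)=r\Delta_n.\tag{3.4}$$

**Proposition 3.2.1.** *$\operatorname{Tor}_1(P',\mathcal D)\cong\Lambda(-1)$.*

*Proof.* Choose an exact sequence $0\to U_2\to U_1\to U_0\to P'\to0$ with $U_0,U_1$ vector bundles. By Lemma 2.1.2,
$$\operatorname{Ext}^1_Y((U_2)_Y,\mathcal O_q)=\operatorname{Ext}_X^3(P',\mathcal O_q)=0$$
for all $q$, so $(U_2)_Y$ is locally free. The complex $(U_\bullet)_Y$ is generically exact. Hence $U_2$ is a vector bundle, and the alternating sum of the three ranks is zero.

The complex $U_\bullet^\sharp$ has $H_2=0$ and $H_1=K:=\operatorname{Tor}_1(P',\mathcal D)$. By (3.4), each graded piece of $U^\infty_\bullet/U^\sharp_\bullet$ has Euler characteristic zero. So $U_\bullet I^n$ and $U_\bullet(nY)$ have the same Euler characteristic. For $n\ge0$ this reads $\ell(\Lambda_n)-\ell(K_n)=1$, so $\ell(K_n)=n$.

The long exact homology sequence also gives
$$K\cong H_2(U^\infty_\bullet/U^\sharp_\bullet)\subset U_2^\infty/U_2^\sharp.$$
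The degree one part of the last module is $S=U_2(Y)/U_2I$, a sum of copies of $P'$. By (3.3), the map $S\otimes\mathcal D(-1)\to U_2^\infty/U_2^\sharp$ is injective. Since $K_1\cong P'$ is a direct summand of $S$, we obtain an injection $\Lambda(-1)\to K$. Both sides have length $n$ in degree $n\ge0$, so it is an isomorphism. ∎

## 4. The Rees algebra

### 4.1. A normal element

If $\tau p=p$, then $(MI)(Y)=M(Y)I$, so twisting by $Y$ acts on $\operatorname{Gr}(\mathcal D)$. Otherwise $\mu=1$. In either case
$$\Theta N=N(-\mu)((\mu-1)Y)$$
defines an autoequivalence of $\operatorname{Gr}(\mathcal D)$.

The maps $V'\to VI^\mu$ of (3.2) extend to natural maps $M((\mu-1)Y)\to M\otimes I^\mu$. Composing with the action on $N$ gives maps $\theta:\Theta N\to N$, natural in $N$. On $V^\infty$ and its submodules, $\theta$ is given by $t$. Since these modules generate $\operatorname{Gr}(\mathcal D)$, $\theta$ is always a module map and $\theta\Theta=\Theta\theta$. Moreover Lemma 2.1.1 applies. The sequence (3.2) becomes
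$$0\to\Theta V^\sharp\xrightarrow{\theta}V^\sharp\to V_Y^\sharp\to0.\tag{4.1}$$

Let $\mathcal D_Y$ be the Rees algebra on $Y$ of $I_Y=\mathfrak m(Y)$. The surjections $VI^n\to V_YI^n=V_Y\otimes I_Y^n$ make it a quotient of $\mathcal D$. Let $\mathcal E=\bigoplus_{n\ge0}\mathfrak m^n$ be the commutative Rees algebra. There is an equivalence $\operatorname{Gr}(\mathcal D_Y)\cong\operatorname{Gr}(\mathcal E)$, given in degree $n$ as follows.

* If $\mu>1$, so that $p$ is fixed, it is $N_n\mapsto N_n(-nY)$.
* If $\mu=1$, both algebras are tensor algebras of invertible bimodules, and it is $N_n\mapsto N_n\otimes I_Y^{-n}\otimes\mathfrak m^n$.

This equivalence sends $V_Y\otimes\mathcal D_Y$ to $V_Y\otimes\mathcal E$. Thus $\operatorname{Proj}\mathcal D_Y$ is the ordinary blowup $\beta:\tilde Y\to Y$, which is a finite map.

By (4.1), the surjection
$$(V\otimes\mathcal D)/\operatorname{im}\theta\to V_Y\otimes\mathcal D_Y\tag{4.2}$$
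is bijective in degrees $\ge\mu$. So every map from a shift of its source to a torsion free module factors through its target. Hence *a torsion free module killed by $\theta$ is a $\mathcal D_Y$-module*.

**Proposition 4.1.1.** *The module $T=V\otimes\mathcal D$ is noetherian. Hence $\tilde X$ is a noetherian quasi-scheme.*

*Proof.* The module $\bar T=T/\theta T$ is noetherian, since the target and the kernel of (4.2) are. We now use Hilbert's argument. For a submodule $N\subset T$, write
$$(N\cap\theta^jT)/(N\cap\theta^{j+1}T)=\Theta^jN^{(j)},\qquad N^{(j)}\subset\bar T.$$
The $N^{(j)}$ increase with both $j$ and $N$. So along an ascending chain of submodules $N$ they become constant, simultaneously for all $j$. The filtration by the $\theta^jT$ is finite in each degree, so the chain itself becomes constant. ∎

### 4.2. Some derived functors

Let $H^i_+$ be the derived functors of the torsion functor on $\operatorname{Gr}(\mathcal D)$. A noetherian module with a right bounded essential submodule is right bounded. So every injective is the sum of a torsion injective and a torsion free one. The latter satisfy $E=R\omega\pi E$. This gives the usual triangle
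$$RH^0_+(N)\to N\to R\omega\pi N\to.$$
By naturality, $H_+^i(\theta_N)$ is the map $\theta$ of the module $H^i_+(N)$. Since $\theta$ raises degrees, *a torsion module on which $\theta$ is injective is zero*.

Let $\pi_Y,\omega_Y$ be the analogues of $\pi,\omega$ for $\mathcal D_Y$. In terms of $\mathcal E$ we have $\omega_YG=\bigoplus_n\beta_*(G(n))$, which is an exact functor.

**Lemma 4.2.1.** *If $N$ is a graded $\mathcal D_Y$-module, then $R\omega\pi N=\omega_Y\pi_YN$.*

*Proof.* Let $E'$ be a torsion free injective $\mathcal D_Y$-module, with injective hull $E$ over $\mathcal D$. The kernel of $\theta:E\to\Theta^{-1}E$ is torsion free and killed by $\theta$. It is therefore an essential extension of $E'$ over $\mathcal D_Y$, and so equals $E'$. By Lemma 2.1.1, the sequence $0\to E'\to E\to\Theta^{-1}E\to0$ is exact. Hence $E'=R\omega\pi E'$.

Since $\omega_Y$ is exact, $N'=\omega_Y\pi_YN$ has a resolution by such modules $E'$. Thus $N'=R\omega\pi N'=R\omega\pi N$. ∎

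**Proposition 4.2.2.**

1. *$R^i\alpha_*=0$ and $L_i\alpha^*=0$ for $i\ge2$.*
2. *The natural map $VI^n\to R\alpha_*((\alpha^*V)(n))$ is an isomorphism for $n\ge-1$.*
3. *$R\alpha_*\mathcal O_L(-1)=0$ and $R\alpha_*\mathcal O_L=P'$.*
4. *The functors $R^i\alpha_*$ and $L_i\alpha^*$ preserve noetherian objects.*

*Proof.* 1. For any module $N$, the kernel and cokernel of $\theta_N$ are killed by $\theta$. Modulo torsion they are $\mathcal D_Y$-modules, so their $H^i_+$ vanish for $i\ge2$ by Lemma 4.2.1. Hence $\theta$ is injective on $H^i_+(N)$ for $i\ge3$, and these modules vanish. This is the assertion for $\alpha_*$. The one for $\alpha^*$ is contained in Lemma 2.2.1.

2\. Choose $x\in\mathfrak m\setminus\mathfrak m^2$ with $\operatorname{gr}R/(x)\cong k[y]/(y^\mu)$. By Nakayama's lemma, $\mathfrak m^{n+1}=x\mathfrak m^n$ in $R$ for $n\ge\mu-1$. So over $\operatorname{Spec}R$ the curve $\tilde Y$ is $\operatorname{Spec}R[\mathfrak m/x]$, and
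$$(\beta_*\mathcal O_{\tilde Y}(n))_p=\bigcup_jx^{-j}\mathfrak m^{n+j}=\mathfrak m^n\qquad(n\ge\mu-1).$$
By Lemma 4.2.1, all $H^i_+(V_Y^\sharp)$ vanish in degrees $\ge\mu-1$. As $\theta$ has degree $\mu$, (4.1) shows that $\theta$ is injective on the torsion module $H^i_+(V^\sharp)_{\ge-1}$. So this module is zero for all $i$, which is the assertion.

3\. By (3.3) and what we have just proved, all $H^i_+(\Lambda)$ vanish in degrees $\ge-1$. Now use $\Lambda_{-1}=0$ and $\Lambda_0=P'$.

4\. The graded pieces of $R\omega\pi V_Y^\sharp$ are coherent sheaves by Lemma 4.2.1. Starting from 2, descending induction on $n$ by means of (4.1) shows that $R^i\alpha_*((\alpha^*V)(n))$ is noetherian for all $n$.

Any noetherian $N$ fits in an exact sequence $0\to N'\to G\to N\to0$, with $G$ a finite sum of objects $(\alpha^*V)(n)$. By 1, $R^1\alpha_*N$ is a quotient of $R^1\alpha_*G$, so it is noetherian. The same applies to $N'$, and then $\alpha_*N$ is noetherian too. For $L_i\alpha^*$, use a resolution by vector bundles. ∎

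By 1, the adjoint functors $L\alpha^*$ and $R\alpha_*$ are defined on the unbounded derived categories, and are computed by arbitrary complexes of acyclic objects [Ha, I.5.3]. The functor $R\alpha_*$ commutes with sums, because $\omega$ does and sums of injectives are injective.

## 5. The derived category of the blowup

### 5.1. Two triangles

For $N\in D(\tilde X)$ put
$$N_n=R\alpha_*(N(n)),\qquad c_n(N)=\operatorname{RHom}(\mathcal O_L(-n),N).$$
The sequence (3.3) and Proposition 3.2.1 give triangles
$$\alpha^*V\to\alpha^*(V(Y))(-1)\to\mathcal O_L(-1)\to,$$
$$\mathcal O_L(-1)[1]\to L\alpha^*P'\to\mathcal O_L\to.$$
Applying $\operatorname{RHom}(-,N(n))$, we obtain triangles
$$c_{n+1}(N)\to\operatorname{RHom}(V(Y),N_{n+1})\to\operatorname{RHom}(V,N_n)\to,\tag{5.1}$$
$$c_n(N)\to\operatorname{RHom}(P',N_n)\to c_{n+1}(N)[-1]\to.\tag{5.2}$$

### 5.2. The main theorem

**Theorem 5.2.1** (Van den Bergh). *Assume (\*) and (\*\*). The functors*
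$$L\alpha^*:D(X)\to D(\tilde X),\qquad-\otimes_k\mathcal O_L(-1):D(k)\to D(\tilde X)$$
*are fully faithful and give a semi-orthogonal decomposition $(D(X),D(k))$ of $D(\tilde X)$. That is, there are no non-zero maps from the first image to the second, and every $N$ lies in a triangle*
$$L\alpha^*R\alpha_*N\to N\to F(N)\otimes_k\mathcal O_L(-1)\to,\tag{5.3}$$
*where $F$ is left adjoint to $-\otimes_k\mathcal O_L(-1)$.*

*The same holds for $D^*$ and $D^*_f$ with $*=\emptyset,+,-,b$. On $D_f(\tilde X)$ we have $F=\operatorname{RHom}(-,\mathcal O_L(-1))^*$.*

*Proof.* **Step 1.** *$L\alpha^*$ is fully faithful.* By Proposition 4.2.2.2, the unit $M\to R\alpha_*L\alpha^*M$ is an isomorphism when $M$ is a sum of line bundles. Every object is a quotient of such a sum, and both functors have finite cohomological dimension. By the lemma on way-out functors [Ha, I.7.1], the unit is an isomorphism on all of $D(X)$.

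**Step 2.** *$-\otimes_k\mathcal O_L(-1)$ is fully faithful and takes values in $\ker R\alpha_*$.* Let $C$ be a graded vector space and $N=C\otimes\mathcal O_L(-1)$. By Proposition 4.2.2.3, $N_0=0$ and $N_1=C\otimes P'$. So (5.1) gives
$$c_1(N)\cong\operatorname{RHom}(V(Y),C\otimes P')\cong C.$$
For the second isomorphism, tensor a finite injective resolution of $P'$ with $C$. The result is a product of bounded complexes of injectives, so it computes $\operatorname{RHom}$, and $\operatorname{RHom}(V(Y),P')=k$.

These isomorphisms are induced by the surjection $V(Y)\to P'$, so they identify the unit $C\to c_1(C\otimes\mathcal O_L(-1))$ with the identity. This proves full faithfulness.

**Step 3.** *If $N_0=0$ and $c_1(N)=0$, then $N=0$.* Suppose that $N_n=0$ and $c_{n+1}(N)=0$. By (5.1), $\operatorname{RHom}(V(Y),N_{n+1})=0$ for every line bundle $V$. This forces $N_{n+1}=0$: by (\*\*), any non-zero cohomology object is detected by a map from a line bundle to the cocycles. Now (5.2), with $n+1$ in place of $n$, gives $c_{n+2}(N)=0$.

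By induction, $N_n=0$ for all $n\ge0$. So $R\omega N$ has torsion cohomology, and $N=\pi R\omega N=0$.

**Step 4.** *The decomposition.* Let $R\alpha_*N=0$. By Step 2, the cone of $c_1(N)\otimes\mathcal O_L(-1)\to N$ satisfies the hypotheses of Step 3, so it is zero. Thus $\ker R\alpha_*$ is the image of $D(k)$. By adjointness, it is also the right orthogonal of $L\alpha^*D(X)$.

For arbitrary $N$, the cone of $L\alpha^*R\alpha_*N\to N$ lies in $\ker R\alpha_*$ by Step 1. This gives (5.3). Applying $\operatorname{Hom}(-,C\otimes\mathcal O_L(-1))$ to (5.3) shows that $F$ is the left adjoint.

**Step 5.** *Finiteness conditions.* By Proposition 4.2.2, $L\alpha^*$ and $R\alpha_*$ preserve $D^*$ and $D_f^*$. The object $\mathcal O_L(-1)$ is non-zero and noetherian, so $C\otimes\mathcal O_L(-1)$ satisfies one of these conditions exactly when $C$ does. Hence (5.3) restricts to all these categories.

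Finally, $\operatorname{RHom}(N,\mathcal O_L(-1))=F(N)^*$ by adjointness. If $N\in D_f(\tilde X)$, then each cohomology group of $F(N)$ is finite dimensional, and we may dualize again. ∎

**Corollary 5.2.2.** *If $\operatorname{Mod}(X)$ has finite injective dimension, then so does $\operatorname{Mod}(\tilde X)$.*

*Proof.* Let $N,N'\in\operatorname{Mod}(\tilde X)$. By (5.3), $F(N)$ lives in degrees $[-2,0]$. Apply $\operatorname{RHom}(-,N')$ to (5.3). The outer terms are $\operatorname{RHom}(R\alpha_*N,R\alpha_*N')$ and $\operatorname{RHom}_k(F(N),c_1(N'))$. Both are bounded independently of $N$ and $N'$, the second by (5.1). ∎

## 6. Blowing up points in the elliptic quantum plane

### 6.1. The construction

Let $Y\subset\mathbb P^2$ be a smooth cubic, $\mathcal L=\mathcal O_{\mathbb P^2}(1)|_Y$, and $\sigma$ a translation of any order. Let $A$ be the regular algebra of this triple. Put $X_1=\operatorname{Proj}A$ and $\mathcal O=\pi A$, and write $\langle1\rangle$ for the shift. We use the following facts from [ATV, AV, AZ].

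* The algebra $A$ is noetherian of global dimension three, and $A_1=H^0(Y,\mathcal L)$. The module $k$ has a resolution $0\to A\langle-3\rangle\to A\langle-2\rangle^3\to A\langle-1\rangle^3\to A$.
* A central element of degree three makes $Y$ a divisor in $X_1$. The shift acts on $\operatorname{Mod}(Y)$ as $\sigma_*(-\otimes\mathcal L)$.
* $\operatorname{RHom}(\mathcal O,\mathcal O\langle a\rangle)=A_a$ for $a\ge-2$.

Choose $p_1,\dots,p_s\in Y$ with $s\le8$. Given $X_j$ with its object $\mathcal O$, let $\alpha:\tilde X_j\to X_j$ be the blowup in $p_j$. Put
$$\tilde{\mathcal O}=\alpha^*\mathcal O,\qquad B=\bigoplus_{n\ge0}\operatorname{Hom}(\mathcal O,\mathcal OI^n),\qquad X_{j+1}=\operatorname{Proj}B.$$
The object $\mathcal O$ of $X_{j+1}$ is $\pi B$. The map $\delta:\tilde X_j\to X_{j+1}$ is given by $\delta^*\pi M=M\otimes_B\tilde{\mathcal O}$, where $-\otimes_B\tilde{\mathcal O}$ is the colimit preserving functor sending $B(n)$ to $\tilde{\mathcal O}(n)$. The proof below also shows that all of this is well defined.

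Points of $\mathbb P^2$ are in *general position* if they are distinct, no three lie on a line, no six lie on a conic, and no eight lie on a cubic which is singular at one of them. The blowup of $\mathbb P^2$ in at most eight such points has ample anticanonical class [De].

### 6.2. Derived categories

**Theorem 6.2.1** (Van den Bergh). *Assume that the points $\sigma p_1,\dots,\sigma p_s$ are in general position. Then for every $j$:*

1. *$\delta^*$ and $\delta_*$ have cohomological dimension $\le1$;*
2. *$L\delta^*$ and $R\delta_*$ are inverse equivalences between $D(X_{j+1})$ and $D(\tilde X_j)$;*
3. *$\operatorname{Mod}(X_j)$ and $\operatorname{Mod}(\tilde X_j)$ have finite injective dimension.*

*Proof.* Write $\Gamma$ for $\operatorname{Hom}(\mathcal O,-)$ or $\operatorname{Hom}(\tilde{\mathcal O},-)$. Write $N|_Y\in D(Y)$ for the derived functor of $N\mapsto N_Y$, computed on complexes of sums of line bundles. As an object on the surface, $N|_Y$ is the cone of $N(-Y)\to N$.

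Along with the theorem, we prove the following by induction on $j$.

* **(a)** $X_j$ is noetherian and contains $Y$ as a divisor. The $\mathcal O(nY)$ are line bundles which generate $\operatorname{Mod}(X_j)$. Twisting by $Y$ raises the degree of an invertible sheaf on $Y$ by $10-j$.
* **(b)** $\operatorname{Mod}(X_j)$ has finite injective dimension, and $R\Gamma(\mathcal O)=k$.
* **(c)** Let $N\in D(X_j)$ satisfy $R\Gamma(N)=0$. If the cohomology sheaves of $N|_Y$ are sums of copies of $\mathcal O_{p_j},\dots,\mathcal O_{p_s}$, then $N=0$.

Note that (a) and (b) imply (\*) and (\*\*).

**Step 1.** *The case $j=1$.* Only (c) needs proof. By the facts above, $\mathcal O\langle-2\rangle,\mathcal O\langle-1\rangle,\mathcal O$ is an exceptional sequence of compact generators of $D(X_1)$. Since $R\Gamma(N)=0$, it follows that
$$N=\operatorname{cone}\bigl(W_1\otimes\mathcal O\langle-2\rangle\to W_0\otimes\mathcal O\langle-1\rangle\bigr)$$
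for some map of graded vector spaces $W_1\to W_0\otimes A_1$. Let $M$ be the cone defined by the same map on the commutative plane. It suffices to show that $M=0$, since then $W_0=W_1=0$.

We have $N\langle2\rangle|_Y\cong\sigma_*(M(2)|_Y)$, and a complex on a smooth curve is the sum of its shifted cohomology sheaves. Hence $M|_Y\cong\bigoplus_iC_i\otimes\mathcal O_{\sigma p_i}$ for graded vector spaces $C_i$.

Let $\psi:Z\to\mathbb P^2$ be the blowup in the points $\sigma p_i$, with exceptional curves $L_i$. Identify $Y$ with its strict transform, which is ample. Put $G=\bigoplus_iC_i\otimes\mathcal O_{L_i}(-1)$, so that $G|_Y\cong M|_Y$. Since $\operatorname{RHom}(\mathcal O_{L_i},\psi^*\mathcal O(a))=0$ for all $a$, we have
$$\operatorname{RHom}(G,(L\psi^*M)(-Y))=0.$$
So the isomorphism $G|_Y\cong M|_Y$ lifts to a map $G\to L\psi^*M$. Its cone $H$ satisfies $H|_Y=0$ and $R\Gamma(H)=0$. Thus $R\Gamma(H(nY))=0$ for all $n$, and $H=0$ by ampleness. Hence $M=R\psi_*H=0$.

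From now on we assume (a)–(c) for $X_j$, with $j\le s$. Here $\mu=1$. So $\theta$ makes $\tilde Y=Y$ a divisor in $\tilde X_j$, and the shift acts on $\operatorname{Mod}(Y)$ as $-\otimes I_Y$.

**Step 2.** *The ring $B$.* For $n>0$, the sheaf $\mathcal O_YI^n$ has degree $n(9-j)>0$, so it has no $H^1$. By (3.2), (b) and Proposition 4.2.2.2,
$$R\Gamma(\tilde{\mathcal O}(n))=R\Gamma(\mathcal OI^n)=B_n\qquad(n\ge0).\tag{6.1}$$
Moreover $\theta$ is a central non-zero-divisor in $B_1$, and $B/\theta B=\bigoplus_{n\ge0}H^0(Y,\mathcal O_YI^n)$.

This is a twisted homogeneous coordinate ring of positive degree on a curve. By [AV] it is noetherian, and $(B/\theta B)(n)\mapsto\mathcal O_Y\otimes I_Y^n$ identifies its Proj with $Y$. Hence $B$ is noetherian, as in Proposition 4.1.1, and (a) holds for $X_{j+1}$.

**Step 3.** *$L\delta^*$ exists and is fully faithful.* Let $T_\bullet$ be a free resolution of $k$ over $B$. Multiplication by $\theta$ is null-homotopic on it, so $\theta$ kills the homology of $T_\bullet\otimes_B\tilde{\mathcal O}$. On the other hand, this complex is exact modulo $\theta$, by Step 2 and because $T_\bullet/\theta T_\bullet$ has finite dimensional homology. So $\theta$ is also bijective on the homology, which must vanish.

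Thus all $\operatorname{Tor}_i^B(-,\tilde{\mathcal O})$ vanish on torsion modules, and $\delta^*$ and $L\delta^*$ are well defined. The right adjoint is
$$R\delta_*N=\pi\bigoplus_nR\Gamma(N(n)).$$
By Corollary 5.2.2, $\operatorname{Mod}(\tilde X_j)$ has finite injective dimension. As $\tilde{\mathcal O}$ is noetherian, $R\delta_*$ commutes with sums. By (6.1), the unit $\mathrm{id}\to R\delta_*L\delta^*$ is an isomorphism on the generators $\pi B(n)$, hence everywhere.

**Step 4.** *Statement (c) holds on $\tilde X_j$ for the points $p_{j+1},\dots,p_s$.* Restriction to $Y$ commutes with $L\alpha^*$ and $L\delta^*$, since it does so on the generating line bundles. By Lemma 4.2.1, $R\alpha_*$ is the identity on $\operatorname{Mod}(Y)$. So Proposition 4.2.2.3 gives $\mathcal O_L|_Y=\mathcal O_{\tau p_j}$, and hence $\mathcal O_L(-1)|_Y=\mathcal O_{p_j}$.

Let $N$ satisfy the hypotheses, and put $M=R\alpha_*N$. Then $R\Gamma(M)=0$. Restrict (5.3) to $Y$. Since $p_j$ differs from the later points, we obtain
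$$H^i(M|_Y)\cong H^i(N|_Y)\oplus\bigl(H^{i-1}(F(N))\otimes\mathcal O_{p_j}\bigr).$$
By (c), $M=0$. The formula then gives $F(N)=0$, so $N=0$.

**Step 5.** *The equivalence.* Suppose $R\delta_*N=0$. By adjointness, $\operatorname{RHom}(\tilde{\mathcal O}(n),-)$ vanishes on $N$ for all $n$, hence also on $N|_Y$. The sheaves $\tilde{\mathcal O}(n)_Y$ generate $\operatorname{Mod}(Y)$, so $N|_Y=0$. By Step 4, $N=0$.

Together with Step 3, this proves 2. The equivalence carries Step 4 to statement (c) for $X_{j+1}$. By (6.1) it also gives $R\Gamma(\mathcal O)=k$ there.

**Step 6.** *Dimensions.* Since $H^1(Y,\mathcal O_Y(nY))=0$ for $n>0$, (b) implies that $\mathcal O(nY)$ is $\Gamma$-acyclic on $X_j$ for $n\ge0$. Let $V=\mathcal O(aY)$. The object $V(nY)/VI^n$ is an extension of objects $\mathcal O_q$, so it is $\Gamma$-acyclic too. Hence $R^i\Gamma(VI^n)=0$ for $i\ge2$ and $n\gg0$.

So for $i\geq2$, the functor $R^i\delta_*$ vanishes on the shifts of the $\alpha^*V$, which generate $\operatorname{Mod}(\tilde X_j)$. The last non-zero $R^i\delta_*$ is right exact and commutes with sums. Therefore $\delta_*$ has cohomological dimension $\le1$.

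Now let $M\in\operatorname{Mod}(X_{j+1})$ and $N=L\delta^*M$. Since $R\delta_*N=M$, there are exact sequences
$$0\to R^1\delta_*H^{i-1}(N)\to H^i(M)\to\delta_*H^i(N)\to0.$$
They show that $R\delta_*H^i(N)=0$, and hence $H^i(N)=0$, for $i\le-2$. This proves 1.

Finally, $\operatorname{Ext}^i(M,M')=\operatorname{Hom}(L\delta^*M,L\delta^*M'[i])$. This vanishes once $i-1$ exceeds the injective dimension of $\operatorname{Mod}(\tilde X_j)$. This completes the proof of 3, and of (b) for $X_{j+1}$. ∎
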